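# On the Exact Capacity of the Two-user Gaussian Causal Cognitive Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the two-user Gaussian Causal Cognitive Interference Channel (GCCIC), an interference channel in which a full-duplex cognitive source overhears the primary source through a noisy link. With independent noises, its capacity has been characterized only to within a constant gap. Here the gap is closed in two regimes.

First, the sum-capacity is determined exactly in strong interference, together with the whole boundary of the capacity region from the sum-rate point to the largest cognitive rate. The cooperation link may be far weaker than every other link. For the symmetric channel with direct gain $\mathsf S$, interfering gain $\mathsf I\ge2\mathsf S$ and aligned phases, a cooperation gain of at least $40(1+\mathsf I/(1+\mathsf S))$ suffices. A similar result holds for arbitrary phases.

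Second, the entire capacity region is determined when the cooperation link is strong and the cognitive receiver is strongly interfered. The same region is the capacity of the weak Z-channel with a strong cooperation link.

In all these cases decode-and-forward is exactly optimal. The converse uses a genie that reveals a primary codeword drawn at random from the posterior distribution of the cognitive source.

## I. Introduction

In the causal cognitive interference channel, a primary source PTx and a cognitive source CTx send independent messages to their receivers PRx and CRx. CTx listens to PTx while it transmits, and it may use what it has heard so far. The model was studied in [1] to find out how much of the benefit of ideal cognitive radio survives when the primary message must be learned over the air.

The natural strategy is for CTx to decode the primary message and then transmit it coherently with PTx. Its optimality is hard to prove. The receivers also hear PTx, through independent noises, so the standard outer bounds credit CTx with observations that it does not have. The difficulty is greatest when CTx hears PTx *worse* than both receivers do, and this case is the main subject of the paper.

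### A. Related Past Work

*1) Interference channel with source cooperation.* Inner and outer bounds were developed in [3]–[7], and [5] found the sum-capacity to within a constant gap for cooperation links of equal strength. For unilateral cooperation, [1] found the capacity region of the symmetric channel to within 1 bit in strong interference. It also treated the Z-channel and a large set of asymmetric channels to within 2 bits. The remaining symmetric regimes were characterized to within 5 bits in [2]. Exact results were given in [8] for degraded and semi-deterministic channels; the GCCIC with independent noises is neither.

*2) The two limiting models.* Without cooperation, the capacity region in strong interference is known [9], [10]. When CTx knows the primary message in advance, it is known in weak interference [11], [12] and in very strong interference [13].

*3) Converses for non-degraded cooperation.* Decode-and-forward achieves the capacity of the physically degraded relay channel [14]. For non-degraded relay channels the cut-set bound was improved in [15]–[19], and [20] proves decode-and-forward optimal for some cooperative broadcast channels.

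We take from [15]–[18] the idea of tracking how much of the relay's own noise enters its transmission. Optimal transport was used for this purpose in [18]. We also use the optimality condition of rate-distortion theory [21] and the sub-Gaussian decoupling argument of [22].

### B. Contributions and Paper Organization

Section II gives the model and the standard bounds. Section III determines the sum-capacity and part of the capacity region in strong interference (Theorem 1). Section IV determines the entire region for a strong cooperation link (Theorem 2). Section V concludes, and the Appendices prove three lemmas.

To our knowledge, no published result gives the exact capacity of this channel, with independent noises, in a regime where cooperation is useful. Both theorems hold on open sets of parameters. They do not cover all parameters, and Section V lists what is left open.

## II. System Model and Background

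Logarithms are natural. For $x,y\in\mathbb C^N$, $|x|$ is the Euclidean norm and $\langle x,y\rangle=\mathrm{Re}\sum_i x_iy_i^*$. A standard Gaussian vector has i.i.d. $\mathcal{CN}(0,1)$ entries.

### A. The Gaussian noise channel

The channel is

$$
\begin{aligned}
Y_f&=\sqrt{\mathsf C}\,X_p+Z_f,\\
Y_p&=\sqrt{\mathsf S_p}\,X_p+\sqrt{\mathsf I_c}\,e^{j\theta_c}X_c+Z_p,\\
Y_c&=\sqrt{\mathsf I_p}\,e^{j\theta_p}X_p+\sqrt{\mathsf S_c}\,X_c+Z_c .
\end{aligned}\tag{1}
$$

The noises are independent and standard Gaussian, and each input has average power at most one. We assume $\mathsf C,\mathsf S_p,\mathsf S_c,\mathsf I_c>0$ and $\mathsf I_p\ge0$. The Z-channel has $\mathsf I_p=0$. The symmetric channel has $\mathsf S_p=\mathsf S_c=\mathsf S$ and $\mathsf I_p=\mathsf I_c=\mathsf I$.

The messages $W_p,W_c$ are independent and uniform. At time $i\le N$, PTx sends $X_{p,i}(W_p)$ and CTx sends $X_{c,i}(W_c,Y_f^{i-1})$. PRx decodes $W_p$ and CRx decodes $W_c$. The capacity region is the closure of the set of rate pairs achievable with vanishing average error probability.

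Put $\mathsf P=1+\mathsf S_p+\mathsf I_c$ and $\psi=\theta_p+\theta_c$. For input correlation $\rho$, the received powers are at most

$$
\begin{aligned}
P_p(\rho)&=\mathsf P+2\sqrt{\mathsf S_p\mathsf I_c}\,\mathrm{Re}(\rho e^{-j\theta_c}),\\
P_c(\rho)&=1+\mathsf S_c+\mathsf I_p+2\sqrt{\mathsf S_c\mathsf I_p}\,\mathrm{Re}(\rho e^{j\theta_p}).
\end{aligned}\tag{2}
$$

### B. Standard outer bounds

Fix a code. Write $X=X_p^N$, $\Phi=X_c^N$ and $W=W_c$, and drop the superscript $N$ from outputs and noises. The vector $X$ takes finitely many values, and $W$ is independent of $(X,Y_f)$. By Fano's inequality, the capacity region lies in the closure of the set of nonnegative pairs that satisfy, for some code,

$$NR_p\le I(X;Y_p),\qquad NR_c\le I(W;Y_c).\tag{3}$$

All converses below are proved for such pairs.

Define the prediction errors and the correlation

$$
\epsilon=\frac1N\sum_i \mathbb E\,\mathrm{Var}(X_i|Y_f^{i-1}),\quad
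\eta=\frac1N\sum_i \mathbb E\,\mathrm{Var}(\Phi_i|Y_f^{i-1}),\quad
\rho=\frac1N\sum_i\mathbb E[X_i\Phi_i^*].
$$

Given $Y_f^{i-1}$, the inputs $X_i$ and $\Phi_i$ are independent. Applying the Cauchy–Schwarz inequality to their conditional means gives

$$|\rho|\le r(\epsilon,\eta):=\sqrt{(1-\epsilon)(1-\eta)}.\tag{4}$$

We have $\mathbb E[\Phi_i|X,Y_f]=\mathbb E[\Phi_i|Y_f^{i-1}]$ and $I(W;Y_c)\le I(W;Y_c|X,Y_f)$. The maximum-entropy bound therefore gives

$$I(X;Y_f)\le N\log(1+\mathsf C\epsilon),\qquad R_c\le\log(1+\mathsf S_c\eta).\tag{5}$$

For $s\ge0$ and an independent standard Gaussian $Z$, define the *leakage*

$$L(s)=\tfrac1N\, I(Y_f;\sqrt s\,\Phi+Z\,|\,X,W)=\tfrac1N\,h(\sqrt s\,\Phi+Z\,|\,X,W)-\log\pi e .\tag{6}$$

It measures how much of the noise $Z_f$ is forwarded by CTx. It is nondecreasing and concave in $s$ [24], and $L(0)=0$. Hence $L(\lambda s)\le\lambda L(s)$ for $\lambda\ge1$. We abbreviate $L=L(\mathsf I_c)$.

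If $\mathsf I_c\ge\mathsf S_c$, then given $X$ the output $Y_c$ is a stochastically degraded version of $Y_p$. Thus $NR_c\le I(W;Y_p|X)$, and

$$R_p+R_c\le\tfrac1N I(X,W;Y_p)\le\log P_p(\rho)-L.\tag{7}$$

### C. Known inner bounds

Let $\mathcal R_{\rm DF}$ be the set of nonnegative pairs satisfying

$$R_p\le\log(1+\mathsf C\epsilon),\tag{8a}$$

$$R_c\le\log(1+\mathsf S_c\eta),\tag{8b}$$

$$R_p\le\log\frac{P_p(\rho)}{1+\min\{\mathsf S_c,\mathsf I_c\}\,\eta},\tag{8c}$$

$$R_p+R_c\le\log P_c(\rho),\tag{8d}$$

for some $\epsilon,\eta\in[0,1]$ and some $\rho$ with $|\rho|=r(\epsilon,\eta)$.

This region is achievable by block Markov decode-and-forward. It follows from [4, Theorem IV.1], in the form given in [1, Appendix B-A], with

$$X_p=\sqrt{1-\epsilon}\,Q+\sqrt\epsilon\,U_p,\qquad X_c=e^{-j\arg\rho}\sqrt{1-\eta}\,Q+\sqrt\eta\,U_c,$$

where $Q,U_p,U_c$ are i.i.d. $\mathcal{CN}(0,1)$. CTx and both receivers decode the whole primary message. PRx decodes the cognitive message if $\mathsf I_c\ge\mathsf S_c$, and treats it as noise otherwise.

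The best phase for (8c) is $\arg\rho=\theta_c$. With that phase, (8d) follows from (8b) and (8c) whenever

$$
1+\mathsf S_c+\mathsf I_p+2r\sqrt{\mathsf S_c\mathsf I_p}\cos\psi\ \ge\ \max\Big\{1,\frac{1+\mathsf S_c}{1+\mathsf I_c}\Big\}\big(\mathsf P+2r\sqrt{\mathsf S_p\mathsf I_c}\big)\quad\text{for } r=0,1,\tag{9}
$$

because both sides are affine in $r$. The symmetric channel with $\mathsf I\ge\mathsf S$ and $\psi=0$ satisfies (9).

For $\mathsf I_c<\mathsf S_c$ we also use the dirty paper scheme of [1, Appendix C-C]. It achieves (8a) and (8c) with $\arg\rho=\theta_c$, and replaces both (8b) and (8d) by

$$R_c\le\log\Big(1+\frac{\mathsf S_c\eta}{1+\mathsf I_p\epsilon}\Big).\tag{10}$$

## III. The Exact Sum-Capacity in Strong Interference

This section proves the following result.

**Theorem 1.** *Let $\mathsf I_c\ge\mathsf S_c$ and $\mathsf I_p\ge2\mathsf S_p$, and assume one of the following.*

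*A) Condition (9) holds and $\mathsf C(1+\mathsf S_c)\ge40\max\{\mathsf P,\ \mathsf I_p^2/\mathsf P\}$. Set $\kappa=1$.*

*B) The channel is symmetric, the phases are arbitrary, and $162\,\mathsf P/(1+\mathsf S)\le\mathsf C\le\mathsf I/40$. Set $\kappa=|\cos(\psi/2)|$.*

*Put $\Pi(\epsilon,\eta)=\mathsf P+2\kappa\sqrt{\mathsf S_p\mathsf I_c}\;r(\epsilon,\eta)$. Then the sum-capacity equals*

$$\max_{0\le\epsilon,\eta\le1}\ \min\big\{\log(1+\mathsf C\epsilon)+\log(1+\mathsf S_c\eta),\ \log\Pi(\epsilon,\eta)\big\}.\tag{11}$$

*The maximum is attained at the point $(\epsilon_\star,\eta_\star)$ defined in (16) and (17) below. In the half-plane $R_c\ge\log(1+\mathsf S_c\eta_\star)$, the capacity region coincides with $\mathcal R_{\rm DF}$.*

The proof compares two effects of leakage. A code can exceed the first term in (11), but only by $8L$. The same leakage is subtracted from the second term. Under the stated conditions the loss outweighs the gain.

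### A. New outer bounds

Let $X'$ be drawn from the conditional law of $X$ given $Y_f$, independently of everything else given $Y_f$. Then $(X',Y_f,W)$ has the same law as $(X,Y_f,W)$. If CTx can decode, then $X'=X$ with high probability. If it cannot, then $X'$ is appreciably less informative than $Y_f$. The first lemma uses this loss to pay for the part of $X$ that CTx does not know.

**Lemma 1.** *Let $M$ be the sum of a square-integrable function of $(Y_f,W)$ and an independent standard Gaussian vector. Put*

$$V=\tfrac1N\,\mathbb E\big|M-\mathbb E[M|Y_f]\big|^2,\qquad \ell=\tfrac1N\, I(Y_f;M|X).$$

*For all $a\in\mathbb C$ and $\Sigma>0$ with $\mathsf C\Sigma\ge6|a|^2$,*

$$I(X;X')+h(aX+M\,|\,X')\le I(X;Y_f)+N\Big(\log\pi\Sigma+\frac V\Sigma+2\ell\Big).\tag{12}$$

The lemma asks only that $\mathsf C\ge6|a|^2/\Sigma$. In the next lemma, $\Sigma$ will be the power at CRx of the noise plus the message-bearing part of the cognitive signal. This is why a weak cooperation link is enough.

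**Lemma 2.** *Let $\mathsf I_c\ge\mathsf S_c$ and $\mathsf I_p\ge2\mathsf S_p$. For every $\Sigma\ge6\mathsf I_p/\mathsf C$,*

$$R_p+R_c\le\log(1+\mathsf C\epsilon)+\log\Sigma+\frac{1+\mathsf S_c\eta}{\Sigma}-1+8L.\tag{13}$$

The third lemma extends the strong interference bound at CRx [9], [10] to the cooperative channel. It is needed only in Case B.

**Lemma 3.** *If $\mathsf I_p>\mathsf C+\mathsf S_p$ and $\gamma=1-(\mathsf C+\mathsf S_p)/\mathsf I_p$, then*

$$R_p+R_c\le\log P_c(\rho)+\frac{4\mathsf C}{\gamma^2\,\mathsf I_p}\,L(\mathsf S_c).\tag{14}$$

The lemmas are proved in Appendices A, B and C.

### B. The received-power bound in Cases A and B

Set $k=1$ in Case A and $k=4$ in Case B. We claim that

$$R_p+R_c\le\log\Pi(\epsilon,\eta)-L/k.\tag{15}$$

In Case A this follows from (4) and (7).

In Case B we have $\gamma\ge19/40$, so the coefficient of $L(\mathsf S)$ in (14) is below $1/2$. Also $L(\mathsf S)\le L$. Averaging (7) and (14) and using the concavity of the logarithm,

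$$R_p+R_c\le\log\frac{P_p(\rho)+P_c(\rho)}2-\frac L4 .$$

Since $|e^{-j\theta_c}+e^{j\theta_p}|=2\kappa$, (2) and (4) bound the fraction by $\Pi(\epsilon,\eta)$. This proves (15).

For the inner bound, take $\arg\rho=\theta_c$ in Case A. In Case B take $\arg\rho=(\theta_c-\theta_p)/2$, adding $\pi$ if $\cos(\psi/2)<0$. In both cases $P_c(\rho)\ge P_p(\rho)=\Pi(\epsilon,\eta)$. Hence (8) achieves the sum-rate (11).

### C. The optimal operating point

For $u\in[0,1]$, define $\epsilon_u,\eta_u\in[0,u]$ by

$$1+\mathsf C\epsilon_u=\max\{1,\,u(1+\mathsf C)\},\qquad1+\mathsf S_c\eta_u=\max\{1,\,u(1+\mathsf S_c)\}.\tag{16}$$

Consider the equation

$$(1+\mathsf C\epsilon_u)(1+\mathsf S_c\eta_u)=\Pi(\epsilon_u,\eta_u).\tag{17}$$

Its left side rises continuously from $1$ to $(1+\mathsf C)(1+\mathsf S_c)>2\mathsf P$, and is strictly increasing once it exceeds $1$. Its right side is continuous, nonincreasing and lies in $[\mathsf P,2\mathsf P]$. So (17) has a unique solution $u$. Write $\epsilon_\star,\eta_\star,\Pi_\star$ for the corresponding values, and put $t=u/(1-u)$ and $\Sigma_\star=1+\mathsf S_c\eta_\star$.

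Since $\Pi_\star\ge\mathsf P>1+\mathsf S_c$, we have $\epsilon_\star>0$. From (16),

$$\frac{\mathsf C(1-\epsilon_\star)}{1+\mathsf C\epsilon_\star}=\frac1t\ \ge\ \frac{\mathsf S_c(1-\eta_\star)}{1+\mathsf S_c\eta_\star},\qquad\text{with equality if }\eta_\star>0.\tag{18}$$

Next, $u^2(1+\mathsf C)(1+\mathsf S_c)\le\Pi_\star\le2\mathsf P$. Thus $u\le1/3$ in Case A and $u\le1/9$ in Case B. In both cases

$$1/t\ge2k.\tag{19}$$

Finally, $\Pi_\star=u(1+\mathsf C)\Sigma_\star$ and $\Sigma_\star\ge u(1+\mathsf S_c)$ give $\Sigma_\star^2\ge\mathsf P(1+\mathsf S_c)/(1+\mathsf C)$. In both cases $\mathsf C\ge40$ and $\mathsf C(1+\mathsf S_c)\mathsf P\ge40\,\mathsf I_p^2$. Hence

$$(\mathsf C\Sigma_\star)^2\ge\tfrac{40}{41}\cdot40\,\mathsf I_p^2\ge36\,\mathsf I_p^2 .\tag{20}$$

So Lemma 2 applies to every $\Sigma\ge\Sigma_\star$.

### D. Matching the bounds

Fix $\eta_0\in[\eta_\star,1]$. By monotonicity, there is a unique $\epsilon_0\in(0,\epsilon_\star]$ such that

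$$R_0:=\log(1+\mathsf C\epsilon_0)+\log(1+\mathsf S_c\eta_0)=\log\Pi(\epsilon_0,\eta_0).$$

*Claim.* If $\eta_0=\eta_\star$, or if the code has $\eta\ge\eta_0$, then $R_p+R_c\le R_0$.

Suppose that $R_p+R_c>R_0$. Write $r=r(\epsilon,\eta)$ and $r_0=r(\epsilon_0,\eta_0)$. By (15), $r>r_0$. This excludes $\eta_0=1$, which would force $\eta=1$ and $r=0$. So $r_0>0$, and we may define

$$x=\frac{\epsilon_0-\epsilon}{1-\epsilon_0},\qquad y=\frac{\eta-\eta_0}{1-\eta_0}.$$

By the inequality of arithmetic and geometric means,

$$0<\frac r{r_0}-1=\sqrt{(1+x)(1-y)}-1\le\frac{x-y}2 .$$

Since $2\sqrt{\mathsf S_p\mathsf I_c}\le\mathsf P$, the term containing $r_0$ is at most half of $\Pi(\epsilon_0,\eta_0)$. Hence (15) gives

$$\frac Lk<\log\frac{\Pi(\epsilon,\eta)}{\Pi(\epsilon_0,\eta_0)}\le\frac12\Big(\frac r{r_0}-1\Big)\le\frac{x-y}4.\tag{21}$$

Now apply Lemma 2 with $\Sigma=1+\mathsf S_c\eta_0$, and bound $\log(1+\mathsf C\epsilon)$ by its tangent at $\epsilon_0$:

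$$R_p+R_c-R_0\le-\frac{\mathsf C(1-\epsilon_0)}{1+\mathsf C\epsilon_0}\,x+\frac{\mathsf S_c(1-\eta_0)}{1+\mathsf S_c\eta_0}\,y+8L .$$

If $y<0$, then $\eta_0=\eta_\star>0$, and both fractions equal $1/t$ by (18). If $y\ge0$, then $x>0$. In that case (18) and monotonicity show that the first fraction is at least $1/t$ and the second is at most $1/t$. Either way, (21) and (19) give

$$R_p+R_c-R_0\le-\frac{x-y}t+8L<\Big(2k-\frac1t\Big)(x-y)\le0 .$$

This contradiction proves the claim.

Taking $\eta_0=\eta_\star$ bounds the sum-capacity by $\log\Pi_\star$. This is at most (11), which is achievable. So all three quantities are equal.

If $R_c\ge\log\Sigma_\star$, take $\eta_0=(e^{R_c}-1)/\mathsf S_c$. By (5), $\eta\ge\eta_0$, so the claim gives $R_p\le\log(1+\mathsf C\epsilon_0)$. The pair then satisfies (8) with parameters $(\epsilon_0,\eta_0)$ and the phase chosen in Section III-B. Since $R_0$ is continuous in $\eta_0$, these bounds pass to the closure. Theorem 1 is proved. ∎

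### E. Comparisons

- **Closed form.** When $\eta_\star>0$, equation (17) is the quadratic
$$u^2(1+\mathsf C)(1+\mathsf S_c)=\mathsf P+2\kappa(1-u)\sqrt{\mathsf S_p\mathsf I_c(1+1/\mathsf C)(1+1/\mathsf S_c)},$$
and the sum-capacity is the logarithm of either side.

- **A weak link gives most of the gain.** Take $\mathsf S=10^4$, $\mathsf I=2\cdot10^4$, $\psi=0$ and $\mathsf C=120$. The cooperation link is 19 dB below the direct link. The sum-capacity is 15.68 bits. It is 14.87 bits without cooperation and 15.83 bits with non-causal cognition.

- **Cut-set bound.** That bound has $\mathsf C+\mathsf S_p$ where (11) has $\mathsf C$. In the example the two differ by a factor of about 84.

- **The regimes of [1].** Put $\mathsf I=\mathsf S^\alpha$ and $\mathsf C=\mathsf S^\beta$. For large $\mathsf S$, Theorem 1 covers all $\alpha>1$ and $\beta>\alpha-1$ when $\psi=0$. For arbitrary phases it covers all $\alpha>1$ and $\alpha-1<\beta<\alpha$.

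- **Multiple access channel.** Suppose that CRx is removed and PRx decodes both messages. This is the one-sided version of the model in [26]. Then $N(R_p+R_c)\le I(X;X')+h(Y_p|X')-N\log\pi e$. Lemma 1 now gives (13) directly, with $(\mathsf S_c,\mathsf I_p)$ replaced by $(\mathsf I_c,\mathsf S_p)$. The proof of Case A applies with this substitution, so (11) is the sum-capacity whenever $\mathsf C(1+\mathsf I_c)\ge40\mathsf P$. For equal received powers, $\mathsf C\ge80$ suffices at every signal-to-noise ratio.

## IV. The Exact Capacity Region with a Strong Cooperation Link

A stronger cooperation link lets us treat all rate pairs, with either weak or strong interference at PRx. In this section $\Pi$ is defined with $\kappa=1$.

**Theorem 2.** *Let $\mathsf C\ge6\max\{\mathsf P,\ \mathsf S_c\sqrt{\mathsf S_p/\mathsf I_c}\}$. For every $\mathsf I_p$ and all phases, each achievable pair satisfies*

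$$
R_p\le\log(1+\mathsf C\epsilon),\qquad
R_c\le\log(1+\mathsf S_c\eta),\qquad
R_p\le\log\frac{\Pi(\epsilon,\eta)}{1+\min\{\mathsf S_c,\mathsf I_c\}\,\eta}\tag{22}
$$

*for some $\epsilon,\eta\in[0,1]$. This is the capacity region if (9) holds. It is also the capacity region of the Z-channel with $\mathsf I_c<\mathsf S_c$.*

Achievability follows from (8) and (9) in the first case, and from (10) in the second. The set (22) is closed, so it remains to show that it contains every pair satisfying (3).

### A. The bound on the primary rate

For each value $w$ of $W$, apply Lemma 1 with $a=\sqrt{\mathsf S_p}$, $\Sigma=1$ and

$$M=\sqrt{\mathsf I_c}\,e^{j\theta_c}\Phi(w,Y_f)+Z_p .$$

Here $V=1$, and the average of $\ell$ over $w$ is $L$. We also have

$$NR_p\le I(X;Y_p,X'|W)\le I(X;X')+h(Y_p|X',W)-N\log\pi e.$$

With (5) and (12), this gives

$$R_p\le\log(1+\mathsf C\epsilon)+2L.\tag{23}$$

### B. The cost of leakage at PRx

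Define $\eta'$ by $R_c=\log(1+\mathsf S_c\eta')$. By (5), $\eta'\le\eta$. Put $\lambda=\min\{1,\mathsf I_c/\mathsf S_c\}$. We claim that

$$R_p\le\log\frac{\Pi(\epsilon,\eta')}{1+\min\{\mathsf S_c,\mathsf I_c\}\,\eta'}-\lambda L.\tag{24}$$

If $\mathsf I_c\ge\mathsf S_c$, this follows from (4) and (7).

Suppose $\mathsf I_c<\mathsf S_c$. Let

$$z=\tfrac1Nh(Y_c|X)-\log\pi e=\tfrac1NI(W;Y_c|X)+L(\mathsf S_c)\ \ge\ R_c+L .$$

Given $X$, and up to a shift and a rotation, $Y_p$ is distributed as $\sqrt\lambda\,Y_c$ plus independent Gaussian noise of variance $1-\lambda$. The conditional entropy power inequality [25] gives

$$\tfrac1Nh(Y_p|X)-\log\pi e\ge\log(1-\lambda+\lambda e^z).$$

The right side equals $\log(1+\mathsf I_c\eta')$ at $z=R_c$, and it has slope at least $\lambda$ for $z\ge0$. Substituting into $NR_p\le h(Y_p)-h(Y_p|X)$ proves (24).

### C. Matching the bounds

If $R_p\le\log(1+\mathsf C\epsilon)$, then (22) holds with $(\epsilon,\eta')$. Otherwise define $\epsilon'>\epsilon$ by $R_p=\log(1+\mathsf C\epsilon')$. By (24), $e^{R_p}\le2\mathsf P$, so $\epsilon'\le1/3$. By (23),

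$$\mathsf C(\epsilon'-\epsilon)\le e^{R_p}(1-e^{-2L})\le4\mathsf PL .$$

On $[0,1/3]$, the slope of $\sqrt{1-\epsilon}$ is at most $3/4$ in absolute value. Since $\Pi\ge\mathsf P$,

$$\log\frac{\Pi(\epsilon,\eta')}{\Pi(\epsilon',\eta')}\le\frac{2\sqrt{\mathsf S_p\mathsf I_c}}{\mathsf P}\cdot\frac34(\epsilon'-\epsilon)\le\frac{6\sqrt{\mathsf S_p\mathsf I_c}}{\mathsf C}\,L\le\lambda L.$$

The last step uses the assumption on $\mathsf C$. Together with (24), this gives (22) with $(\epsilon',\eta')$. Theorem 2 is proved. ∎

### D. Comparisons

- As $\mathsf C\to\infty$, (22) tends to the non-causal regions of [11]–[13]. Wherever (22) is the capacity region, the whole cost of causality is the power fraction $\epsilon=(e^{R_p}-1)/\mathsf C$ that PTx withholds from coherent transmission.

- For $\mathsf I_c<\mathsf S_c$ and arbitrary $\mathsf I_p$, one may restrict (22) to $\epsilon\le2\mathsf P/\mathsf C$. By (10), dirty paper coding then reaches (22) with no loss in $R_p$ and a loss of at most $\log(1+2\mathsf P\,\mathsf I_p/\mathsf C)$ in $R_c$.

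## V. Conclusions

We found the exact sum-capacity of the GCCIC over a large part of the strong interference regime, including cooperation links much weaker than the direct links. We also found its exact capacity region for a strong cooperation link, in the two cases of Theorem 2. In these regimes no form of amplifying, compressing or partial decoding at CTx improves on decoding the whole primary message.

Several cases remain open: cooperation gains below the thresholds, small cognitive rates when the cooperation link is weak, and general weak interference at both receivers. Bilateral cooperation is not treated here.

## Appendix A: Proof of Lemma 1

We use the Donsker–Varadhan inequality

$$\mathbb E_P f\le D(P\|Q)+\log\mathbb E_Qe^f .\tag{25}$$

The vectors $X,X',M$ are conditionally independent given $Y_f$, and $(X',Y_f,M)$ has the law of $(X,Y_f,M)$. In particular, $I(Y_f;M|X')=N\ell$. Let $\hat X=\mathbb E[X|Y_f]$ and $Nm=\mathbb E|X-\hat X|^2$. Then $\mathbb E|X-X'|^2=2Nm$.

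*Step 1: Resampling loses information.* The vector $Z'=Y_f-\sqrt{\mathsf C}X'$ is standard Gaussian and independent of $X'$. Therefore

$$I(X;Y_f)-I(X;X')=I(X;Y_f|X')=I(X,X';Z').$$

We have $\mathbb E\langle Y_f,X-X'\rangle=0$ and $\mathbb E\langle X',X'-X\rangle=Nm$. So $\mathbb E\langle Z',X-X'\rangle=\sqrt{\mathsf C}\,Nm$.

Apply (25) conditionally on $(X,X')$, with $Q$ standard Gaussian, $f(z)=2\langle z,d\rangle$ and $d=\sqrt{\mathsf C}(X-X')/2$. Since $\log\mathbb E_Qe^f=|d|^2$,

$$I(X;Y_f)-I(X;X')\ge N\mathsf Cm-\tfrac12N\mathsf Cm=\tfrac12N\mathsf Cm.\tag{26}$$

*Step 2: A reference density.* Let $\varphi(y)=(\pi\Sigma)^{-N}e^{-|y|^2/\Sigma}$. For each of the finitely many values $x$ of $X'$, minimize

$$-\mathbb E\big[\log(\nu*\varphi)(M)\,\big|\,X'=x\big]$$

over measures $\nu$ on $\mathbb C^N$ of mass at most one. This set is vaguely compact. Since $\varphi$ is bounded, continuous and vanishes at infinity, Fatou's lemma shows that the objective is lower semicontinuous. So a minimizer $\nu_x$ exists. It has mass one, since otherwise normalizing it would lower the objective. Put $q_x=\nu_x*\varphi$.

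One admissible choice of $\nu$ is the law of $\mathbb E[M|Y_f]$ given $X'=x$. For this choice and for fixed $y$, apply (25) with

$$P=P_{Y_f|X'=x,M=y},\qquad Q=P_{Y_f|X'=x},\qquad f=\log\varphi\big(y-\mathbb E[M|Y_f]\big).$$

Averaging over $(x,y)$ and using the optimality of $\nu_x$,

$$-\mathbb E\log q_{X'}(M)\le N\big(\log\pi\Sigma+V/\Sigma+\ell\big).\tag{27}$$

*Step 3: Its score is sub-Gaussian.* Define

$$\xi_x(y)=\frac1{\Sigma\,q_x(y)}\int(\mu-y)\,\varphi(y-\mu)\,\nu_x(d\mu).$$

Jensen's inequality, under the probability measure $\varphi(y-\mu)\nu_x(d\mu)/q_x(y)$, gives for all $y$ and $d$

$$\log q_x(y+d)\ge\log q_x(y)+2\langle\xi_x(y),d\rangle-|d|^2/\Sigma.\tag{28}$$

For fixed $d$ and $0<\tau<1$, the density $(1-\tau)q_x+\tau q_x(\cdot+d)$ is admissible in Step 2. Hence

$$\mathbb E\Big[\frac1\tau\log\Big(1-\tau+\tau\,\frac{q_x(M+d)}{q_x(M)}\Big)\,\Big|\,X'=x\Big]\le0 .$$

Let $\tau\downarrow0$. Monotone convergence gives $\mathbb E[q_x(M+d)/q_x(M)\,|\,X'=x]\le1$. With (28), this yields

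$$\log\mathbb E\big[e^{2\langle\xi_x(M),d\rangle}\,\big|\,X'=x\big]\le|d|^2/\Sigma\qquad\text{for all }d.\tag{29}$$

In particular, $\xi=\xi_{X'}(M)$ is integrable.

*Step 4: The entropy bound.* Conditional entropy is at most cross-entropy. Using (28),

$$
\begin{aligned}
h(aX+M|X')&\le-\mathbb E\log q_{X'}\big(M+a(X-X')\big)\\
&\le-\mathbb E\log q_{X'}(M)+2\,\mathbb E\langle\xi,a(X'-X)\rangle+2N|a|^2m/\Sigma .
\end{aligned}
$$

In the middle term we may replace $X$ by $\mathbb E[X|X',Y_f,M]=\hat X$. Now condition on $(X',Y_f)$, which fixes $d=a(X'-\hat X)$. Apply (25) with $P=P_{M|Y_f}$, $Q=P_{M|X'}$ and $f=2\langle\xi,d\rangle$. By (29),

$$2\,\mathbb E\langle\xi,a(X'-\hat X)\rangle\le N\ell+N|a|^2m/\Sigma .$$

Together with (27), this gives

$$h(aX+M|X')\le N\big(\log\pi\Sigma+V/\Sigma+2\ell+3|a|^2m/\Sigma\big).$$

Since $3|a|^2/\Sigma\le\mathsf C/2$, combining this with (26) proves (12). ∎

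## Appendix B: Proof of Lemma 2

Give $X'$ to both receivers. Since $W$ is independent of $(X,X')$,

$$N(R_p+R_c)\le I(X;X')+I(X;Y_p|X',W)+I(W;Y_c|X').\tag{30}$$

We first replace $Y_p$ by $Y_c$. Write $Z_p=\sqrt{1/3}\,e^{j\theta_c}Z_1+\sqrt{2/3}\,Z_2$, with $Z_1,Z_2$ independent and standard Gaussian. Define

$$B=\Phi+\frac{Z_1}{\sqrt{3\mathsf I_c}},\qquad G_p=Y_p-\sqrt{\mathsf I_c}\,e^{j\theta_c}B,\qquad G_c=Y_c-\sqrt{\mathsf S_c}\,B.$$

Each of $G_p,G_c$ is a multiple of $X$ plus white Gaussian noise independent of $(X,X',W)$. Their signal-to-noise ratios are, respectively,

$$\tfrac32\mathsf S_p\qquad\text{and}\qquad\frac{\mathsf I_p}{1+\mathsf S_c/(3\mathsf I_c)}\ge\tfrac34\mathsf I_p\ge\tfrac32\mathsf S_p.$$

Thus $I(X;G_p|X',W)\le I(X;G_c|X',W)$.

Given $(Y_f,W)$, the vector $B$ is independent of $(X,X',G_p,Y_c)$. So both $I(X;B|X',W,G_p)$ and $I(X;B|X',W,Y_c)$ are at most

$$I(Y_f;B|X',W)=I(Y_f;B|X,W)=NL(3\mathsf I_c)\le3NL .$$

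Now $Y_p$ is a function of $(G_p,B)$, and $G_c$ is a function of $(Y_c,B)$. Therefore

$$I(X;Y_p|X',W)\le I(X;G_p|X',W)+3NL\le I(X;Y_c|X',W)+6NL .$$

Substituting into (30) and using $h(Y_c|X,X',W)\ge N\log\pi e$,

$$N(R_p+R_c)\le I(X;X')+h(Y_c|X')-N\log\pi e+6NL .$$

Apply Lemma 1 with $a=\sqrt{\mathsf I_p}\,e^{j\theta_p}$ and $M=\sqrt{\mathsf S_c}\,\Phi+Z_c$. Here $V=1+\mathsf S_c\eta$. Since $W$ is independent of $(X,Y_f)$, we have $N\ell\le I(Y_f;M|X,W)=NL(\mathsf S_c)\le NL$. Using (5) gives (13). ∎

## Appendix C: Proof of Lemma 3

Rotate $Y_c$ so that $Y_c=\sqrt{\mathsf I_p}X+\Psi+Z_c$, where $\Psi=\sqrt{\mathsf S_c}\,e^{-j\theta_p}\Phi$. Put

$$b=(b_1,b_2)^T=\big(\sqrt{\mathsf C/\mathsf I_p},\ \sqrt{\mathsf S_p/\mathsf I_p}\big)^T,\qquad\mathbf Z_i=(Z_{f,i},Z_{p,i})^T,\qquad O_i=b\sqrt{\mathsf I_p}X_i+\mathbf Z_i .$$

Then $|b|^2=1-\gamma$, and the first component of $O$ is $Y_f$. The pair $(O,W)$ determines $Y_p$, so $NR_p\le I(X;O)$. We construct a copy of $Y_c$ whose noise is correlated with $\mathbf Z$.

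*Step 1: A coupling.* Let $Z_1,Z_2$ have i.i.d. $\mathcal{CN}(0,\gamma/2)$ entries, independent of everything else. Put $M=\Psi+Z_1$ and $H_i=(X,W,M,Z_f^{i-1})$.

Talagrand's inequality [23] states that a law $P$ on $\mathbb C$ can be transported to $\mathcal{CN}(0,1)$ with mean squared displacement at most $D(P\|\mathcal{CN}(0,1))$. Apply the optimal transport map to the conditional law of $Z_{f,i}$ given $H_i$. This gives a function $\zeta_i$ of $(Z_{f,i},H_i)$ that is $\mathcal{CN}(0,1)$ and independent of $H_i$.

Since $\zeta^{i-1}$ is a function of $H_i$, the vector $\zeta$ is standard Gaussian and independent of $(X,W,M)$. By the chain rule,

$$\mathbb E|\zeta-Z_f|^2\le I(Z_f;M|X,W)=NL(2\mathsf S_c/\gamma)\le\frac{2N}\gamma L(\mathsf S_c).\tag{31}$$

Define

$$T=Z_1+Z_2+b_1\zeta+b_2Z_p,\qquad Y=\sqrt{\mathsf I_p}X+\Psi+T.$$

Then $Y$ is $\sqrt{\mathsf I_p}X+M$ plus white Gaussian noise of variance $1-\gamma/2$ that is independent of $(X,W,M)$. So $(X,W,Y)$ has the law of $(X,W,Y_c)$.

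By causality, $Z_{1,i}=M_i-\Psi_i$ is a function of $H_i$. It is therefore independent of $\zeta_i$, and $\mathbb E|T|^2=N$.

*Step 2: Two entropy estimates.* Let

$$U=T-b_1Z_f-b_2Z_p=Z_1+Z_2+b_1(\zeta-Z_f).$$

By causality again, $\Psi_i$ is a function of $(W,O^{i-1})$. Also $O_i-b(Y_i-\Psi_i)=\mathbf Z_i-bT_i$. Hence $h(O|Y,W)\le\sum_ih(\mathbf Z_i-bT_i)$.

Bound each term by its cross-entropy with respect to $\mathcal{CN}(0,K)$, where $K=\mathrm{Id}_2-bb^T$. We have $\det K=\gamma$ and

$$(\mathbf Z_i-bT_i)^*K^{-1}(\mathbf Z_i-bT_i)=|\mathbf Z_i|^2+|U_i|^2/\gamma-|T_i|^2 .$$

It follows that

$$h(O|Y,W)\le N\log(\pi^2e\gamma)+\mathbb E|U|^2/\gamma.\tag{32}$$

Let $D$ be the conditional divergence of $U$, given $(X,W,\mathbf Z)$, from white Gaussian noise of variance $\gamma$. Then

$$h(Y|O,X,W)=h(U|X,W,\mathbf Z)=N\log\pi\gamma+\mathbb E|U|^2/\gamma-D.\tag{33}$$

Given $(X,W,\mathbf Z)$, the reference law is that of $Z_1+Z_2$. Condition further on $Z_1$, which fixes $\zeta$, and use the convexity of divergence. With (31),

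$$D\le\frac{b_1^2\,\mathbb E|\zeta-Z_f|^2}{\gamma/2}\le\frac{4N\mathsf C}{\gamma^2\,\mathsf I_p}\,L(\mathsf S_c).\tag{34}$$

*Step 3: Conclusion.* Since $O$ is independent of $W$, (32) and (33) give

$$
\begin{aligned}
h(Y_c|W)&=h(O)+h(Y|O,W)-h(O|Y,W)\\
&\ge I(X;O)+2N\log\pi e+h(Y|O,X,W)-h(O|Y,W)\\
&\ge NR_p+N\log\pi e-D .
\end{aligned}
$$

Combining this with $NR_c\le h(Y_c)-h(Y_c|W)$, with $h(Y_c)\le N\log(\pi eP_c(\rho))$ and with (34) proves (14). ∎

## References

[1] M. Cardone, D. Tuninetti, R. Knopp and U. Salim, "On the capacity of the two-user Gaussian causal cognitive interference channel," arXiv:1207.5319.

[2] M. Cardone, D. Tuninetti and R. Knopp, "The two-user causal cognitive interference channel: Novel outer bounds and constant gap result for the symmetric Gaussian noise channel in weak interference," arXiv:1503.07372.

[3] A. Høst-Madsen, "Capacity bounds for cooperative diversity," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

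[4] S. Yang and D. Tuninetti, "Interference channel with generalized feedback (a.k.a. with source cooperation): Part I: Achievable region," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[5] V. Prabhakaran and P. Viswanath, "Interference channels with source cooperation," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[6] D. Tuninetti, "An outer bound for the memoryless two-user interference channel with general cooperation," arXiv:1204.3069.

[7] R. Tandon and S. Ulukus, "Dependence balance based outer bounds for Gaussian networks with cooperation and feedback," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[8] M. Mirmohseni, B. Akhbari and M. R. Aref, "On the capacity of interference channel with causal and noncausal generalized feedback at the cognitive transmitter," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[9] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

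[10] H. Sato, "The capacity of the Gaussian interference channel under strong interference," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

[11] W. Wu, S. Vishwanath and A. Arapostathis, "Capacity of a class of cognitive radio channels: Interference channels with degraded message sets," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[12] A. Jovičić and P. Viswanath, "Cognitive radio: An information-theoretic perspective," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[13] I. Marić, R. D. Yates and G. Kramer, "Capacity of interference channels with partial transmitter cooperation," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[14] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[15] Z. Zhang, "Partial converse for a relay channel," *IEEE Trans. Inf. Theory*, vol. 34, 1988.

[16] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

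[17] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[18] Y. Bai, X. Wu and A. Özgür, "Information constrained optimal transport: From Talagrand, to Marton, to Cover," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

[19] A. El Gamal, A. Gohari and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

[20] N. Le Gouic, Y. Steinberg and M. Wigger, "On the optimality of decode and forward for some cooperative broadcast channels," arXiv:2601.08592.

[21] R. E. Blahut, "Computation of channel capacity and rate-distortion functions," *IEEE Trans. Inf. Theory*, vol. 18, 1972.

[22] A. Xu and M. Raginsky, "Information-theoretic analysis of generalization capability of learning algorithms," *Advances in Neural Information Processing Systems*, 2017.

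[23] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, vol. 6, 1996.

[24] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[25] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[26] A. Sendonaris, E. Erkip and B. Aazhang, "User cooperation diversity, Part I: System description," *IEEE Trans. Commun.*, vol. 51, 2003.
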